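\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{asm}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{^{\intercal}}

\begin{document}
\title{The $z$-test is optimal following sequential experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaptive sampling invalidates the usual critical value for a difference in means. We show that the statistic itself needs no repair. For every sampling and stopping rule with a bounded horizon, any number of arms and any linear contrast of their means, the ordinary $z$-test maximizes power in excess of size, averaged against a power law in the effect and a flat weight in the nuisance parameters. The exponent depends only on the critical value. Under mild conditions the test is also admissible for contrasts of up to three arms. With two arms and a location-invariant algorithm, one simulated critical value gives exact size, and the resulting test is optimal among tests of that level. With any number of arms, the calibrated test approaches the power envelope uniformly over alternatives as the level tends to zero. By contrast, reweighted tests such as batched OLS can be improved at every alternative. The results extend to non-parametric outcome distributions, with no continuity conditions on the policy.
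\end{abstract}
\maketitle

\section{Introduction}

Bandit algorithms and early stopping rules are now common in clinical trials, online platforms and field experiments. When such an experiment ends, the researcher usually wants to test whether a treatment beats the control. The difference in sample means divided by its usual standard error is then no longer asymptotically standard normal. One response is to reweight the observations until normality is restored. Another is to keep the statistic and simulate its critical value. Theory has offered little guidance on the choice.

Adusumilli (2023) reduced the problem to a Gaussian limit experiment in which the number of draws and the sum of scores from each arm are sufficient. That paper finds optimal tests for particular stopping rules and under $\alpha$-spending constraints. For bandits it obtains power envelopes and weighted-power tests for a fully specified null, and leaves nuisance parameters to future work. A treatment effect always comes with nuisance parameters: the common level of the arms being compared, and the means of all other arms. The algorithm may react to each of them.

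This paper shows that one familiar test is optimal for all designs at once. Let $W$ be the ordinary $z$-statistic for a contrast $\Delta$ of the arm means. For each $c>0$ there is an exponent $\gamma=\gamma(c)\in(0,1)$ such that the test $\{W>c\}$ maximizes
\begin{equation}\label{eq:intro}
\int_0^\infty\{\text{power at }\Delta-\text{size}\}\,\frac{d\Delta}{\Delta^{1+\gamma}},
\end{equation}
averaged uniformly over the nuisance parameters. The competitors are all tests based on the entire history of the experiment. A parallel result holds for two-sided tests. At conventional critical values $\gamma$ is small, so the weight is close to uniform in $\log\Delta$. It suits a researcher who does not know the order of magnitude of the effect.

The reason is a scaling property. Once the nuisance parameters are integrated out, the likelihood ratio depends on the data through $W$ and the realized information $V$. Adaptivity makes $V$ random, and for a general weight the optimal threshold for $W$ varies with $V$. Under a power law, $V$ factors out of the mixture.

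We establish four further results. First, for contrasts of at most three arms the $z$-test is admissible, even against competitors that are constrained only on the boundary of the null. Second, with two arms and a location-invariant algorithm it can be calibrated exactly, and it is then best invariant, maximin and admissible at its level. Third, for any number of arms its largest shortfall from the power envelope vanishes as the level goes to zero. Fourth, the standard reweighted tests are uniformly dominated in batched experiments. Each result is stated with its conditions in Section \ref{sec:limit}.

The scope of these claims should be kept in mind. With three or more arms, or a non-invariant algorithm, the size of the $z$-test generally varies over the null. Our exact results then compare it with tests that reject no more often on the null. The comparison with all level-$\alpha$ tests is exact for invariant designs, and otherwise holds only as $\alpha\to0$.

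\subsection{Related literature}

Limit experiments for adaptive designs are developed by Hirano and Porter (2023) and Adusumilli (2023, 2026). Reweighted tests are proposed by Zhang, Janson and Murphy (2020) and Hadad et al.\ (2021). Chen and Andrews (2023) find optimal procedures conditional on the realized design, whereas we study unconditional power.

The closest work is van den Akker, Werker and Zhou (2026). They show that the two-sample statistic is pivotal under translation-invariant sampling with two arms, and find numerically that it is more powerful than its reweighted rivals. For more arms they propose a reweighted pivot. Li et al.\ (2026) also recommend simulated critical values for classical statistics, with an optimality result for simple hypotheses. For group sequential trials, ranking outcomes by $W$ is the likelihood ratio ordering of Rosner and Tsiatis (1988) and Chang (1989). To our knowledge, none of this work proves optimality of the $z$-test against a composite alternative. Numerical methods for testing with nuisance parameters are given by Elliott, M\"uller and Watson (2015), and Ketz, McCloskey and Scherer (2025) search numerically for a weight that justifies a given test. Here that weight is explicit.

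Several classical ideas enter the proofs. The functions $g_\gamma$ below are those used by Breiman (1967) and Shepp (1967) for square-root boundaries. Weights with infinite mass near the null appear in the complete class theorems of Brown and Marden (1989) and Ploberger (2004), and Fowlie (2020) uses a scale-invariant prior to remove the sample size from a Bayes factor. Formula \eqref{eq:RS} is a form of the reduction of Robbins and Siegmund (1974). Our admissibility proof uses the method of Blyth (1951), applied to invariant tests by Lehmann and Stein (1953); our designs need not be invariant. Theorem \ref{thm:env} is in the spirit of Kallenberg (1978). Proposition \ref{prop:rew} uses the conditioning argument of Matthes and Truax (1967) and parallels the inefficiency result of Tsiatis and Mehta (2003).

Finally, it is well known that a flat prior makes the one-sided $z$-test a generalized Bayes rule. That argument trades power against rejections in the interior of the null. It does not exclude a test with the same size and higher power everywhere, and it does not cover two-sided tests.

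\subsection{Examples}

Three kinds of experiment motivate the analysis.

\subsubsection{Two-armed bandits} Thompson sampling with a flat prior, UCB and $\varepsilon$-greedy rules all shift observations toward the arm that looks better. The common level of the two arms is a nuisance parameter.

\subsubsection{Experiments with early stopping} In group sequential trials and under costly sampling, the allocation is fixed but the sample size depends on the estimated effect.

\subsubsection{Multi-armed bandits} The precision with which two arms are compared now depends on the performance of all the others. Experiments with finitely many strata are included, with one arm for each stratum and treatment.

\section{Optimal tests in the limit experiment}\label{sec:limit}

\subsection{Setup and assumptions}

There are $K$ arms. Arm $a$ has unknown mean $\mu_a$ and known variance $\sigma_a^2$. By the end of the experiment it has been sampled for an amount $q_a$, and its outcomes sum to $x_a$. Put $Q=\operatorname{diag}(q_a/\sigma_a^2)$ and $S=(x_a/\sigma_a^2)_a$. A \emph{design} is a family $\{\PP_\mu:\mu\in\R^K\}$ of laws for all the recorded data, including any randomization, such that
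\begin{equation}\label{eq:LR}
\frac{d\PP_\mu}{d\PP_0}=L_\mu:=\exp\left\{\mu\tr S-\tfrac12\mu\tr Q\mu\right\}.
\end{equation}
This holds exactly for Gaussian outcomes under any non-anticipating sampling and stopping rule with a bounded horizon. It holds in the batched and continuous-time limit experiments cited above. Section \ref{sec:np} derives it for general outcomes. The laws $\PP_\mu$ have the same null sets, so `almost surely' is unambiguous.

Fix $b\neq0$. The one-sided problem tests $b\tr\mu\le0$ against $b\tr\mu>0$, and the two-sided problem tests $b\tr\mu=0$ against $b\tr\mu\ne0$. Call arm $a$ \emph{active} if $b_a\neq0$, and let $m$ be the number of active arms. Since $L_\mu$ factorizes over arms, fixing the inactive means at any value leaves a design with $m$ arms. Unless stated otherwise we do so, and $\mu,b,S,Q$ refer to the active coordinates. The results hold for every value of the inactive means.

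Let $\N=\{\nu\in\R^m:b\tr\nu=0\}$ and fix $e$ with $b\tr e=1$. Each parameter can be written as $\mu=\nu+\Delta e$, with effect $\Delta=b\tr\mu$ and nuisance parameter $\nu\in\N$. Integrals over $\N$ use Lebesgue measure, which is a unit mass when $m=1$. Define
\[
\hat\mu=Q^{-1}S,\qquad V=(b\tr Q^{-1}b)^{-1},\qquad Z=V\,b\tr\hat\mu,\qquad W=Z/\sqrt V .
\]
Thus $\hat\mu$ is the vector of sample means and $W$ is the usual $z$-statistic. In the one-sided problem set $T=W$ and $c_0=0$; in the two-sided problem set $T=|W|$ and $c_0=1$. For $c>c_0$, the \emph{$z$-test} $\varphi_c$ equals $1$ if $T>c$, $0$ if $T<c$, and some constant in $[0,1]$ if $T=c$. A general test $\varphi$ is any $[0,1]$-valued function of the data, and $\beta_\varphi(\mu)=\E_\mu[\varphi]$ is its power.

\begin{asm}\label{a1}
There is $\bar q<\infty$ with $0<q_a\le\bar q$ for every active arm.
\end{asm}
\begin{asm}\label{a2}
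There is $\underline q>0$ with $q_a\ge\underline q$ for every active arm.
\end{asm}
\begin{asm}\label{a3}
There is $\bar C<\infty$ with $\PP_\mu(|W-w|\le\varepsilon)\le\bar C\varepsilon$ for all $\mu$, $w$ and $\varepsilon>0$.
\end{asm}

Our main theorem needs only Assumption \ref{a1}. Assumption \ref{a2} holds if the first batch samples every active arm; no clipping is needed afterwards. Given these two, Assumption \ref{a3} holds for Gaussian designs with at most $J$ batches, provided each batch gives the active arms in total either nothing or at least $\delta>0$. Indeed, conditional on the earlier data, the $z$-statistic computed after such a batch is normal with variance bounded below, and one can sum over the $J$ candidates for the last informative batch. The same argument covers a fully adaptive experiment that ends with one pre-committed batch of this size.

\subsection{A scale-free power criterion}

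For a function $f$ on $\R$, let $\bar f(\Delta)=f(\Delta)$ in the one-sided problem and $\bar f(\Delta)=\{f(\Delta)+f(-\Delta)\}/2$ in the two-sided problem. Take $\gamma\in(0,1)$ in the first case and $\gamma\in(0,2)$ in the second, and define
\[
\I f=\int_0^\infty\{\bar f(\Delta)-f(0)\}\frac{d\Delta}{\Delta^{1+\gamma}},\qquad
\Psi_\varphi(\nu)=\I\big[\Delta\mapsto\beta_\varphi(\nu+\Delta e)\big].
\]
The quantity $\Psi_\varphi(\nu)$ is the criterion \eqref{eq:intro} at the nuisance value $\nu$. Although the weight has infinite mass, $\Psi_\varphi$ is bounded, because power functions are smooth (Appendix \ref{app:pre}). Let $g_\gamma(w)=\I[\Delta\mapsto e^{\Delta w-\Delta^2/2}]$. A change of variables gives, for $v>0$,
\begin{equation}\label{eq:Gamma}
\Gamma(z,v):=\I\big[\Delta\mapsto e^{\Delta z-\Delta^2v/2}\big]=v^{\gamma/2}g_\gamma(z/\sqrt v).
\end{equation}

\begin{lem}\label{lem:g}
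For each $c>c_0$ there is a unique $\gamma=\gamma(c)$ with $g_\gamma(c)=0$. For this exponent, $\Gamma(Z,V)$ has the same sign as $T-c$.
\end{lem}

From now on $\gamma=\gamma(c)$. Numerically, $\gamma\approx0.17$ for the one-sided test with $c=1.645$, and $\gamma\approx0.26$ for the two-sided test with $c=1.96$.

\subsection{Optimality for every design}

Let $\Pi_k$ be the probability distribution on $\N$ with density proportional to
\[
p_k(\nu)=\exp\{-\sqrt{1+|\nu|^2}/k\}.
\]
It becomes flat as $k\to\infty$.

\begin{thm}\label{thm:main}
Suppose Assumption \ref{a1} holds and $c>c_0$. Then, for every test $\varphi$,
\[
\limsup_{k\to\infty}\int_\N\{\Psi_\varphi(\nu)-\Psi_{\varphi_c}(\nu)\}\,\Pi_k(d\nu)\le0 .
\]
\end{thm}

There is no size restriction on $\varphi$, since the criterion already charges for size. If $\beta_\varphi\le\beta_{\varphi_c}$ on $\N$, the theorem says that the weighted average power of $\varphi$ is at most that of the $z$-test. The design matters only for determining which $c$ delivers a desired size.

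\subsection{Admissibility}

A flat average can overlook gains on a bounded set of nuisance values. The next result shows that such gains must be paid for elsewhere.

\begin{thm}\label{thm:adm}
Suppose Assumptions \ref{a1} and \ref{a2} hold and $m\le3$. The following holds for Lebesgue-almost every $c>c_0$, and for every $c>c_0$ under Assumption \ref{a3}. If a test $\varphi$ satisfies $\beta_\varphi\le\beta_{\varphi_c}$ on $\N$ and $\beta_\varphi\ge\beta_{\varphi_c}$ at every alternative, then $\varphi=\varphi_c$ almost surely.
\end{thm}

The total number of arms is unrestricted, so the theorem covers every pairwise comparison in a multi-armed bandit. The condition $m\le3$ says that $\N$ has dimension at most two. This is the usual range of Blyth's method (Brown, 1971), and we make no admissibility claim beyond it.

\subsection{Invariant designs}

Suppose all arms are active. Call a test $\varphi$ \emph{invariant} if the law of $(\varphi,Q,S-Q\nu)$ under $\PP_\nu$ is the same for all $\nu\in\N$. Call the design invariant if this holds for constant $\varphi$. For a difference of two means, the design is invariant whenever adding a constant to all outcomes leaves the sampling and stopping decisions unchanged. Any two-armed algorithm can be given this property by subtracting the pooled mean of the first batch from its inputs.

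\begin{cor}\label{cor:inv}
Suppose the design is invariant, Assumption \ref{a1} holds and $0<\alpha<\PP_0(T>c_0)$. Choose $c$ and the tie-breaking constant so that $\E_0[\varphi_c]=\alpha$. Then $\varphi_c$ has level $\alpha$, and its rejection probability equals $\alpha$ throughout $\N$. Moreover:

(i) For every invariant test $\varphi$,
\[
\Psi_{\varphi_c}-\Psi_\varphi=\E_0\big[\,|\varphi_c-\varphi|\,|\Gamma(Z,V)|\,\big].
\]

(ii) Among all level-$\alpha$ tests, $\varphi_c$ maximizes
\[
\inf_{\nu\in\N}\int_0^\infty\{\bar\beta_{\varphi,\nu}(\Delta)-\alpha\}\frac{d\Delta}{\Delta^{1+\gamma}},\qquad\text{where }\beta_{\varphi,\nu}(\Delta)=\beta_\varphi(\nu+\Delta e).
\]

(iii) If also $m=2$, Assumption \ref{a2} holds and $\PP_0(T=c)=0$, then any level-$\alpha$ test that is as powerful as $\varphi_c$ at every alternative equals $\varphi_c$ almost surely.
\end{cor}

Part (i) identifies the $z$-test as the unique best invariant test, up to ties, and gives the exact loss from using any other.

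\subsection{Power envelope}

For a general design, let $c_\alpha$ be the smallest $c$ with $\PP_\mu(T>c)\le\alpha$ on the whole null, including all values of the inactive means. Let $\beta^*_\alpha(\mu)$ be the supremum of $\beta_\varphi(\mu)$ over all level-$\alpha$ tests. A different test may be used at each $\mu$.

\begin{thm}\label{thm:env}
Suppose Assumptions \ref{a1} and \ref{a2} hold, and put $\Lambda=\log(1/\alpha)$. There are $C,\alpha_0>0$, depending only on $b,\sigma,\underline q,\bar q$, such that the following holds for $\alpha\le\alpha_0$.

(i) The $z$-test with $c^2=2\Lambda-(m+1)\log\Lambda$ has level at most $C\alpha\Lambda^{m+1/2}$, and its power is at least $\beta_\alpha^*(\mu)-C/\Lambda$ at every alternative $\mu$.

(ii) Under Assumption \ref{a3}, with $C$ allowed to depend on $\bar C$ as well,
\[
\beta^*_\alpha(\mu)-\PP_\mu(T>c_\alpha)\le C\,\frac{\log\Lambda}{\sqrt\Lambda}\quad\text{at every alternative }\mu .
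\]
\end{thm}

The calibrated $z$-test is therefore asymptotically uniformly most powerful as $\alpha\to0$, uniformly over designs and nuisance parameters. The rate is slow, and we regard this result as a qualitative complement to the exact ones above.

\subsection{Reweighted tests}

In this subsection all vectors have $K$ coordinates, and we consider the one-sided problem. Suppose the experiment \emph{ends with a batch}. By this we mean that, given the earlier data, $q$ is known and the last stage adds independent variables $\xi_a\sim N(\mu_a\pi_a,\sigma_a^2\pi_a)$ to the sums $x_a$, with every $\pi_a>0$ also known. The earlier part may be fully adaptive.

Suppose also that the algorithm is \emph{location-invariant}: adding $s$ to every outcome maps $\PP_\mu$ to $\PP_{\mu+s\mathbf 1}$, leaves $q$ unchanged and turns $x$ into $x+sq$. A \emph{reweighted test} is one of the form $\ind\{A+\omega\tr\xi>t\}$, with $(A,\omega)$ determined by the earlier data, that is unaffected by these shifts.

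\begin{prop}\label{prop:rew}
Let $\varphi$ be a reweighted test with $\PP_0(\omega\tr q\ne0)>0$. Then there is a test $\varphi^*$ such that $\beta_{\varphi^*}(\mu)-\beta_\varphi(\mu)$ is positive when $b\tr\mu>0$, zero when $b\tr\mu=0$, and negative when $b\tr\mu<0$.
\end{prop}

The improved test rejects for large $W$, with a threshold that depends on $q$ and on the null-restricted estimate of $\mu$. It is in general not a $z$-test with a constant critical value. If $\varphi$ has exact size for all nuisance values, so does $\varphi^*$.

\section{Testing in non-parametric settings}\label{sec:np}

Now let arm $a$ produce iid outcomes from an unknown distribution. For each $n$, the experiment follows an arbitrary non-anticipating sampling and stopping rule, and ends with $N_a$ observations from arm $a$. With $\bar Y_a$ and $\hat\sigma_a^2$ the sample means and variances, define
\[
\hat W_n=\frac{\sum_ab_a\bar Y_a}{(\sum_ab_a^2\hat\sigma_a^2/N_a)^{1/2}},
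\]
where the sums run over active arms. Let $\hat\varphi_n$ be the $z$-test based on $\hat W_n$ with critical value $c>c_0$.

\begin{asm}\label{a4}
(i) The reference distribution $P_0^{(a)}$ has mean $\theta_a$ and variance $\sigma_a^2\in(0,\infty)$, with $\sum_ab_a\theta_a=0$. (ii) $N_a\le n\bar q$ for every arm, and $N_a\ge n\underline q>0$ for every active arm.
\end{asm}

Let $\{P_s^{(a)}\}$ be a sub-model that is differentiable in quadratic mean at $s=0$, has score $(y-\theta_a)/\sigma_a^2$, and has mean $\theta_a+s$. One is obtained by reparametrizing Example 25.16 of van der Vaart (1998). Write $P_{n,\mu}$ for the law of the data when arm $a$ follows $P^{(a)}_{\mu_a/\sqrt n}$, and $\E_{n,\mu}$ for its expectation.

\begin{thm}\label{thm:np}
Suppose Assumption \ref{a4} holds, and let $\varphi_n$ be any sequence of tests.

(i) Every subsequence has a further subsequence along which, for all $\mu$, the law of $(\varphi_n,\hat W_n)$ under $P_{n,\mu}$ converges to that of $(\varphi,W)$ under $\PP_\mu$. Here $\{\PP_\mu\}$ is a design satisfying Assumptions \ref{a1} and \ref{a2}, and $\varphi$ is a test in it. If $\PP_0(T=c)=0$, the limiting power functions of $\varphi_n$ and $\hat\varphi_n$ obey Theorem \ref{thm:main}.

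(ii) Suppose $m\le3$ and every such limit design satisfies Assumption \ref{a3}. If $\limsup_n\E_{n,\mu}[\varphi_n-\hat\varphi_n]\le0$ whenever $b\tr\mu=0$, and $\liminf_n\E_{n,\mu}[\varphi_n-\hat\varphi_n]\ge0$ at every alternative, then $\E_{n,\mu}|\varphi_n-\hat\varphi_n|\to0$ for all $\mu$.
\end{thm}

A test that dominates $\hat\varphi_n$ over a non-parametric model containing these sub-models also dominates it on them, so (ii) is a statement of non-parametric admissibility. For batched experiments the limit law of $(x,q)$ is that of a batched Gaussian design (Adusumilli, 2023, Theorem 3), and Assumption \ref{a3} can be checked as in Section \ref{sec:limit}.

\section{Applications}

\subsection{Two-armed bandits}

Consider the Thompson sampling experiment in Section 6.3 of Adusumilli (2023). It has $J\ge2$ equal batches, a balanced first batch, and later allocations given by the normal distribution function evaluated at the current $z$-statistic. The design is invariant and satisfies Assumptions \ref{a1}--\ref{a3}. To test for a treatment effect, simulate the algorithm under $\mu=0$ and take $c$ to be the $1-\alpha$ quantile of $T$. At conventional levels, Corollary \ref{cor:inv} shows that this test has exact size and is best invariant, maximin and admissible.

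In the limit experiment, batched OLS uses the statistic
\begin{equation}\label{eq:bols}
\frac1{\sqrt J}\sum_{j=1}^J\frac{\xi_{1j}/\pi_{1j}-\xi_{0j}/\pi_{0j}}{(\sigma_1^2/\pi_{1j}+\sigma_0^2/\pi_{0j})^{1/2}},
\end{equation}
where $\pi_{aj}$ and $\xi_{aj}$ are the allocation and the outcome sum of arm $a$ in batch $j$. For this statistic, $\omega\tr q=0$ only when $\pi_{1J}/\pi_{0J}$ equals the ratio of the earlier cumulative allocations. Given the first $J-2$ batches, that ratio is fixed while $\pi_{1J}$ has a continuous distribution. Hence Proposition \ref{prop:rew} applies, and batched OLS is inadmissible.

\subsection{Experiments with early stopping}

Group sequential trials that monitor the difference in means are invariant and satisfy Assumptions \ref{a1}--\ref{a3}. This remains true after recentering at any hypothesized effect. Corollary \ref{cor:inv} therefore justifies the likelihood ratio ordering, without any $\alpha$-spending constraint.

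Under costly sampling, the experiment stops when $|Z|$ reaches a constant $B$ or $V$ reaches a cap $\bar v$. For $c>B/\sqrt{\bar v}$, the two-sided $z$-test rejects exactly when the experiment stops early enough. This is the form of the best unbiased test that Adusumilli (2023, Lemma 1) derives for the uncapped design.

\subsection{Multi-armed bandits}

For a comparison of two arms among $K\ge3$, the critical value $c_\alpha$ must be found by maximizing over the nuisance parameters. Theorems \ref{thm:main}--\ref{thm:env} all apply to batched designs whose first batch covers both arms, subject to the batch-size condition of Section \ref{sec:limit}.

A researcher who wants the same size at all nuisance values can instead use \eqref{eq:bols}, the batched counterpart of the pivot of van den Akker, Werker and Zhou (2026). For location-invariant algorithms that keep sampling every arm, Proposition \ref{prop:rew} improves on it at every alternative while preserving exact size. The only exception is when the last batch almost surely splits the two arms in their earlier proportions.

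\section{Conclusion}

After a sequential experiment, the $z$-statistic needs a new critical value, but it retains an exact optimality property whatever the algorithm. For two-armed experiments with location-invariant rules, this gives a simple test that is optimal at its level. Two questions remain outside our results. One is admissibility for contrasts of four or more arms. The other is an explicit test that is optimal at a fixed level when the null distribution of $W$ varies with the nuisance parameters.

\appendix
\section{Proofs}

\subsection{Preliminaries}\label{app:pre}

Suppose Assumption \ref{a1} holds. Put
\[
u=VQ^{-1}b,\qquad\rho=e-u,\qquad\ell_\Delta=e^{\Delta Z-\Delta^2V/2}.
\]
The numbers $b_au_a$ are positive and sum to one. Hence $\rho\in\N$, and $|u|,|\rho|\le R$ for a constant $R$ depending only on $b$ and $e$. For $\nu\in\N$ we have $u\tr Q\nu=0$, $u\tr Qu=V$ and $u\tr S=Z$. Consequently
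\begin{equation}\label{eq:factor}
Z=u\tr(S-Q\nu),\qquad L_{\nu+\Delta u}=L_\nu\,\ell_\Delta .
\end{equation}

By \eqref{eq:LR}, $\E_\nu[e^{h\tr(S-Q\nu)}]=\E_{\nu+h}[e^{h\tr Qh/2}]\le e^{C|h|^2}$ for every $h$. It follows that
\begin{equation}\label{eq:mom}
\sup_{\nu\in\N}\E_\nu\big[e^{t|S-Q\nu|}+e^{t|Z|}\big]<\infty\quad\text{for all }t>0.
\end{equation}
Also,
\begin{equation}\label{eq:local}
\beta_\varphi(\nu+\Delta e)=\E_\nu\big[\varphi\exp\{\Delta e\tr(S-Q\nu)-\Delta^2e\tr Qe/2\}\big].
\end{equation}
By \eqref{eq:mom}, the first two derivatives of this function are bounded on $|\Delta|\le1$, uniformly in $\nu$ and $\varphi$. Thus $\Psi_\varphi$ is bounded, and $\I$ can be interchanged with integration of \eqref{eq:local} against a finite measure in $\nu$.

\begin{lem}\label{lem:cov}
Let $p$ be positive and integrable on $\N$, and put $F_\nu(\Delta)=\ell_\Delta\,p(\nu-\Delta\rho)/p(\nu)$. For every bounded statistic $\psi$ and every $\Delta\in\R$,
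\[
\int_\N p(\nu)\,\E_{\nu+\Delta e}[\psi]\,d\nu=\int_\N p(\nu)\,\E_\nu[\psi F_\nu(\Delta)]\,d\nu .
\]
\end{lem}
\begin{proof}
The left side equals $\E_0[\psi\int p(\nu)L_{\nu+\Delta e}\,d\nu]$. For fixed data, $\nu+\Delta e=(\nu+\Delta\rho)+\Delta u$, and translation by $\Delta\rho$ preserves Lebesgue measure on $\N$. By \eqref{eq:factor}, the inner integral is $\ell_\Delta\int p(\nu-\Delta\rho)L_\nu\,d\nu$. Apply Fubini's theorem again.
\end{proof}

In the proofs of Theorems \ref{thm:main} and \ref{thm:adm} we write $\psi=\varphi-\varphi_c$. Then $|\psi|\le1$, $\psi\le0$ on $\{T>c\}$, and $\psi\ge0$ on $\{T<c\}$.

\subsection{Proof of Lemma \ref{lem:g}}

The function $g_\gamma$ is smooth. It is strictly increasing in the one-sided case. In the two-sided case it is even and strictly increasing on $[0,\infty)$. By \eqref{eq:Gamma}, it is enough to prove the first claim.

For $w>c_0$, write $g_\gamma(w)=\int_0^\infty f_w(s)s^{-1-\gamma}ds$, where $\log\{1+f_w(s)\}$ equals $ws-s^2/2$ or $\log\cosh(ws)-s^2/2$. The first expression is concave in $s$ and the second in $s^2$. Both vanish at zero, are positive for small $s>0$, and tend to $-\infty$. Hence
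\begin{equation}\label{eq:sign}
f_w\text{ changes sign exactly once on }(0,\infty),\text{ from positive to negative.}
\end{equation}
Let $s_0$ be the sign change of $f_c$. Then $s_0^\gamma g_\gamma(c)=\int f_c(s)(s/s_0)^{-\gamma}ds/s$ is continuous and strictly increasing in $\gamma$. It tends to $-\infty$ as $\gamma\downarrow0$, because $f_c(\infty)=-1$. Near zero, $f_c(s)\sim cs$ in the one-sided case and $f_c(s)\sim(c^2-1)s^2/2$ in the two-sided case. The integral therefore tends to $+\infty$ as $\gamma$ increases to $1$ or $2$, respectively. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Fix $D\ge1$, and let $\I_D$ be $\I$ with the integral restricted to $(0,D]$. The range $\Delta>D$ contributes at most $2D^{-\gamma}/\gamma$ to $\Psi_\varphi-\Psi_{\varphi_c}$.

We first show that
\begin{equation}\label{eq:trunc}
\psi\,\I_D\ell\le D^{-\gamma}/\gamma .
\end{equation}
If $T\ge c$, then $\I\ell=\Gamma(Z,V)\ge0$, and \eqref{eq:sign} implies $\I_D\ell\ge0$. If $T\le c$, then $\I\ell\le0$, and $\ell\ge0$ implies $\I_D\ell\le D^{-\gamma}/\gamma$. Together with the signs of $\psi$, this proves \eqref{eq:trunc}, including when $T=c$.

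Take $p=p_k$ in Lemma \ref{lem:cov}, with $k\ge1$. The gradient and Hessian of $\log p_k$ have norm at most $1/k$. For $|\Delta|\le D$, with constants depending on $D$ but not on $\nu$ or $k$,
\[
\frac{p_k(\nu-\Delta\rho)}{p_k(\nu)}=1-\Delta\rho\tr\nabla\log p_k(\nu)+O(\Delta^2/k),\qquad
\ell_\Delta=1+\Delta Z+O\big(\Delta^2e^{(D+1)|Z|}\big).
\]
Therefore
\[
F_\nu(\Delta)-\ell_\Delta=-\Delta\rho\tr\nabla\log p_k(\nu)+O\big(\Delta^2e^{(D+1)|Z|}/k\big).
\]
In the one-sided case, linear terms are integrable against $\Delta^{-1-\gamma}$ near zero since $\gamma<1$. In the two-sided case they cancel, and quadratic terms are integrable since $\gamma<2$. Thus $|\I_DF_\nu-\I_D\ell|\le C_De^{(D+1)|Z|}/k$.

The same expansions and \eqref{eq:mom} allow us to apply $\I_D$ to both sides of Lemma \ref{lem:cov} and interchange the integrals. Using \eqref{eq:trunc} and \eqref{eq:mom}, we obtain
\[
\int(\Psi_\varphi-\Psi_{\varphi_c})\,d\Pi_k
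\le\frac{2D^{-\gamma}}\gamma+\int\E_\nu[\psi\,\I_DF_\nu]\,\Pi_k(d\nu)
\le\frac{3D^{-\gamma}}\gamma+\frac{C_D'}k .
\]
Let $k\to\infty$ and then $D\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:adm}}

By Assumptions \ref{a1} and \ref{a2}, $v_-\le V\le v_+$ for positive constants $v_\pm$. Let $\varphi$ be as in the theorem, so that $\Psi_\varphi\ge\Psi_{\varphi_c}$ on $\N$.

\subsubsection*{Step 1: the Bayes statistic is a perturbed $z$-statistic}
Let $p$ be positive, smooth and integrable on $\N$. Suppose there is a function $\lambda$, with $0\le\lambda\le\lambda_0$, such that for all $\nu,y\in\N$,
\begin{equation}\label{eq:prior}
\begin{gathered}
|\nabla\log p(\nu)|\le\lambda(\nu),\\
|\log p(\nu+y)-\log p(\nu)-y\tr\nabla\log p(\nu)|\le4\lambda(\nu)|y|^2 .
\end{gathered}
\end{equation}
The constant $\lambda_0$ is chosen below and does not depend on $c$. Write $\lambda=\lambda(\nu)$ and $Z'=Z-\rho\tr\nabla\log p(\nu)$. Then, for all $\Delta$,
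\begin{equation}\label{eq:sand}
e^{\Delta Z'-\Delta^2(V+8R^2\lambda)/2}\le F_\nu(\Delta)\le e^{\Delta Z'-\Delta^2(V-8R^2\lambda)/2}.
\end{equation}
Require $8R^2\lambda_0\le v_-/2$. All three functions in \eqref{eq:sand} equal one at $\Delta=0$, so $\I$ preserves the inequalities. By the intermediate value theorem,
\[
B_\nu:=\I F_\nu=\Gamma(Z',V')\quad\text{for some }V'\text{ with }|V'-V|\le8R^2\lambda .
\]
In particular, $v_-/2\le V'\le2v_+$. Let $T'$ be computed from $(Z',V')$ in the same way as $T$ is from $(Z,V)$. Since $|Z'-Z|\le R\lambda$, there is a constant $C_0$, depending only on $R$ and $v_-$, with $|T'-T|\le C_0\lambda(1+|T|)$. Require also $C_0\lambda_0\le1/4$, and put $C_1=4C_0(1+c)$. Then
\[
|T'-T|\le\tfrac14C_1\lambda+\tfrac14|T-c| .
\]

Define $\kappa(T)=(v_-/2)^{\gamma/2}|g_\gamma((T+c)/2)|$, which is positive unless $T=c$. If $|T-c|>C_1\lambda$, then $|T'-T|\le|T-c|/2$. In this case $B_\nu$ has the sign of $T-c$ and $|B_\nu|\ge\kappa(T)$, so $\psi B_\nu\le-|\psi|\kappa(T)$. If instead $|T-c|\le C_1\lambda$, then $|T'-c|\le2C_1\lambda$. As $g_\gamma$ is smooth and vanishes at $c$, we get $|B_\nu|+\kappa(T)\le C_2\lambda$, with $C_2$ independent of $p$ and $\nu$. In both cases,
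\begin{equation}\label{eq:point}
\psi B_\nu+|\psi|\kappa(T)\le C_2\lambda\,\ind\{|T-c|\le C_1\lambda\}.
\end{equation}

\subsubsection*{Step 2: integration}
Applying $\I$ to Lemma \ref{lem:cov} gives
\[
0\le\int p\,(\Psi_\varphi-\Psi_{\varphi_c})\,d\nu=\int p(\nu)\,\E_\nu[\psi B_\nu]\,d\nu .
\]
To justify the interchange on the right, consider two ranges. For $|\Delta|\le1$, \eqref{eq:sand} gives $F_\nu(\Delta)=1+\Delta Z'+O(\Delta^2e^{2|Z|})$, and \eqref{eq:mom} applies. For $|\Delta|>1$, Lemma \ref{lem:cov} with $\psi=1$ gives $\int p\,\E_\nu[F_\nu(\Delta)]\,d\nu=\int p\,d\nu$. Combining the display with \eqref{eq:point},
\begin{equation}\label{eq:key}
\int p(\nu)\,\E_\nu[|\psi|\kappa(T)]\,d\nu\le C_2\int p(\nu)\lambda(\nu)\,\PP_\nu\big(|T-c|\le C_1\lambda(\nu)\big)\,d\nu .
\end{equation}

\subsubsection*{Step 3: choice of priors}
We construct pairs $(p^{(j)},\lambda^{(j)})$ satisfying \eqref{eq:prior} such that
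\begin{equation}\label{eq:rec}
p^{(j)}\to1\text{ pointwise},\qquad\sup\lambda^{(j)}\to0,\qquad\int p^{(j)}(\lambda^{(j)})^2\,d\nu\to0 .
\end{equation}
If $m=1$, take $p=1$ and $\lambda=0$. Otherwise, for $k\ge1$ let $s_k(\nu)=(k^2+|\nu|^2)^{1/2}$. The gradient of $\log s_k$ has norm at most $1/s_k\le1$, and its Hessian has norm at most $1/s_k^2$.

If $|y|\le s_k(\nu)/2$, then $s_k\ge s_k(\nu)/2$ on the segment from $\nu$ to $\nu+y$. The first-order Taylor remainder of $\log s_k$ is then at most $2|y|^2/s_k(\nu)^2$. If $|y|>s_k(\nu)/2$, the remainder is at most $2|y|\le4|y|^2/s_k(\nu)$. Hence, for $0<\eta\le1/2$, \eqref{eq:prior} holds with
\[
p=s_1^{-2\eta}(s_k/k)^{-4},\qquad\lambda=\frac{2\eta}{s_1}+\frac4{s_k}.
\]
This $p$ is integrable when $\dim\N\le2$. In dimension one, $\int p\lambda^2\le\int\lambda^2\le C(\eta^2+1/k)$. In dimension two, substituting $\nu=ky$ in the second term,
\[
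\int p\lambda^2\,d\nu\le8\eta^2\int s_1^{-2-2\eta}\,d\nu+32k^{-2\eta}\int\frac{|y|^{-2\eta}}{(1+|y|^2)^2}\,dy\le C(\eta+k^{-2\eta}).
\]
Taking $\eta=1/j$ and $k=e^{j^2}$, for $j\ge2$, gives \eqref{eq:rec}.

\subsubsection*{Step 4: conclusion}
Under Assumption \ref{a3}, the right side of \eqref{eq:key} is at most a constant times $\int p\lambda^2$, so it tends to zero along this sequence.

Without Assumption \ref{a3}, fix $M$. For $c\le M$, the integral on the right of \eqref{eq:key} is at most
\[
h_j(c)=\int p^{(j)}\lambda^{(j)}\,\PP_\nu\big(|T-c|\le4C_0(1+M)\lambda^{(j)}\big)\,d\nu .
\]
By Tonelli's theorem, $\int_\R h_j(c)\,dc=8C_0(1+M)\int p^{(j)}(\lambda^{(j)})^2d\nu\to0$. Fatou's lemma gives $\liminf_jh_j(c)=0$ for almost every $c$. The exceptional set does not depend on $\varphi$, and we add to it the countably many atoms of $T$. Taking the union over integers $M$ leaves a null set.

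For each remaining $c$, the right side of \eqref{eq:key} vanishes along a subsequence. Fatou's lemma on the left gives $\int\E_\nu[|\psi|\kappa(T)]\,d\nu=0$. Since $\kappa(T)>0$ almost surely, $\psi=0$ almost surely. \qed

\subsection{Proof of Corollary \ref{cor:inv}}

The restriction on $\alpha$ ensures $c>c_0$. By \eqref{eq:factor}, $(Z,V,\rho)$ is a function of $(Q,S-Q\nu)$, so $\varphi_c$ is invariant.

Let $\varphi$ be any invariant test. By \eqref{eq:local}, $\beta_\varphi(\nu+\Delta e)$ does not depend on $\nu$. Apply Lemma \ref{lem:cov} with a probability density $p$. The law of $(\varphi,Z,V,\rho)$ under $\PP_\nu$ is free of $\nu$, so
\begin{equation}\label{eq:RS}
\beta_\varphi(\nu+\Delta e)=\E_0\Big[\varphi\,\ell_\Delta\int p(\nu'-\Delta\rho)\,d\nu'\Big]=\E_0[\varphi\,\ell_\Delta].
\end{equation}
Thus $\beta_{\varphi_c}=\alpha$ on $\N$. In the one-sided case, $Z>0$ wherever $\varphi_c>0$, so $\ell_\Delta\le1$ there for $\Delta<0$. Hence $\varphi_c$ has level $\alpha$.

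Applying $\I$ to \eqref{eq:RS} gives $\Psi_\varphi=\E_0[\varphi\,\Gamma(Z,V)]$. The interchange is justified by \eqref{eq:mom} for $|\Delta|\le1$, and by $\E_0[\ell_\Delta]=1$ otherwise. Part (i) now follows from Lemma \ref{lem:g}.

For a level-$\alpha$ test, the integral in (ii) is at most $\Psi_\varphi(\nu)$. By Theorem \ref{thm:main}, $\inf_\nu\Psi_\varphi(\nu)$ is at most the constant $\Psi_{\varphi_c}$, which is the value of the integral for $\varphi_c$. This proves (ii).

For (iii), a competitor satisfies $\Psi_\varphi\ge\Psi_{\varphi_c}$ on $\N$, so \eqref{eq:key} applies. Use it with $p=p_k$ and $\lambda=1/k$. Since $\dim\N=1$, we have $\int p_k\,d\nu\le2k$. The right side is therefore at most $2C_2\PP_0(|T-c|\le C_1/k)$, which tends to zero. Conclude by Fatou's lemma as before. \qed

\subsection{Proof of Theorem \ref{thm:env}}

The eigenvalues of $Q$ lie in a fixed interval $[\kappa_-,\kappa_+]\subset(0,\infty)$. Fix $\mu$ and $t\ge1$, and put $\zeta=Q^{1/2}(\hat\mu-\mu)$.

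We first use the method of mixtures (de la Pe\~na, Klass and Lai, 2004). Averaging $L_{\mu+h}/L_\mu$ over $h\sim N(0,\tau^{-1}I)$ shows that
\[
\det(I+Q/\tau)^{-1/2}\exp\{\tfrac12\zeta\tr Q(Q+\tau I)^{-1}\zeta\}
\]
has mean one under $\PP_\mu$. With $\tau=\kappa_-/t^2$, the exponent is at least $(t^2-1)/2$ on $\{|\zeta|\ge t\}$. Markov's inequality gives
\begin{equation}\label{eq:tail}
\PP_\mu(|\zeta|\ge t)\le Ct^me^{-t^2/2}.
\end{equation}
By Cauchy--Schwarz, $|W-\sqrt V\,b\tr\mu|\le|\zeta|$. Under the null, therefore, $T\le|\zeta|$, and \eqref{eq:tail} bounds the level of $\varphi_t$.

Now let $\mu$ be an alternative and $E=\{T\le t,\,|\zeta|\le t\}$. On $E$ we have $|W|\le t$; in the one-sided case this uses $W\ge-|\zeta|$. Let $\hat\nu=\hat\mu-(b\tr\hat\mu)u\in\N$. For $\nu\in\N$,
\[
L_\nu=L_{\hat\mu}\exp\{-\tfrac12W^2-\tfrac12(\nu-\hat\nu)\tr Q(\nu-\hat\nu)\},\qquad L_\mu\le L_{\hat\mu}.
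\]
On $E$, it follows that $L_\mu\le e^{(t^2+\kappa_+)/2}L_\nu$ whenever $|\nu-\hat\nu|\le1$. Also on $E$, $|\hat\nu-\mu|\le2t/\sqrt{\kappa_-}$. Define the non-random set
\[
G=\{\nu\in\N:|\nu-\mu|\le1+2t/\sqrt{\kappa_-}\},
\]
which has volume at most $Ct^{m-1}$. Then $L_\mu\ind_E\le Ce^{t^2/2}\int_GL_\nu\,d\nu$. A level-$\alpha$ test $\varphi$ satisfies $\E_0[\varphi L_\nu]\le\alpha$ on $G$, so
\[
\beta_\alpha^*(\mu)\le\PP_\mu(T>t)+Ct^me^{-t^2/2}+C\alpha t^{m-1}e^{t^2/2}.
\]

Put $t_\pm^2=2\Lambda\pm(m+1)\log\Lambda$. At $t=t_-$, the second term is at most $C\alpha\Lambda^{m+1/2}$ and the third at most $C/\Lambda$. This proves (i). At $t=t_+$, the bound \eqref{eq:tail} is at most $C\alpha\Lambda^{-1/2}\le\alpha$ for small $\alpha$, so $c_\alpha\le t_+$. Under Assumption \ref{a3},
\[
\PP_\mu(t_-<T\le t_+)\le C(t_+-t_-)\le C\log\Lambda/\sqrt\Lambda ,
\]
which proves (ii). \qed

\subsection{Proof of Proposition \ref{prop:rew}}

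Define $u=VQ^{-1}b$ and $\hat\nu=\hat\mu-(b\tr\hat\mu)u$ in $\R^K$, and let $H=(q,\hat\nu)$. Since $S=Q\hat\nu+Zb$,
\[
L_\mu=G_\mu(H)\,e^{\Delta Z},\qquad\Delta=b\tr\mu,
\]
for a positive function $G_\mu$. Given the earlier data, $x$ has a positive Lebesgue density. Hence $Z$ has an atomless conditional law given $H$. Choose the conditional quantile $r(H)\in[-\infty,\infty]$ such that $\varphi^*=\ind\{Z>r(H)\}$ satisfies $\E_0[\varphi^*\mid H]=\E_0[\varphi\mid H]$.

Where $r(H)$ is infinite, $\varphi^*=\varphi$ almost surely. Elsewhere,
\[
\E_0[(\varphi^*-\varphi)L_\mu\mid H]=G_\mu(H)\,\E_0\big[(\varphi^*-\varphi)(e^{\Delta Z}-e^{\Delta r(H)})\mid H\big].
\]
The integrand on the right has the sign of $\Delta$ wherever $\varphi^*\ne\varphi$ and $Z\neq r(H)$. The claim follows unless $\varphi=\varphi^*$ almost surely.

In that remaining case, $\varphi=f(q,x)$ almost surely for a measurable $f$. Adding one to all outcomes leaves $\varphi$ unchanged and preserves null sets, so $f(q,x+q)=f(q,x)$ almost surely. Condition on the earlier data. For Lebesgue-almost every $y$, we then have both $f(q,y)=\ind\{A'+\omega\tr y>t\}$, for a constant $A'$, and $f(q,y+q)=f(q,y)$. A half-space is invariant under translation by $q$ only if $\omega\tr q=0$. Thus $\omega\tr q=0$ almost surely, contrary to the hypothesis. \qed

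\subsection{Proof of Theorem \ref{thm:np}}

Generate $\lfloor n\bar q\rfloor$ iid outcomes $Y_i^{(a)}$ for each arm in advance, and let the policy reveal them in order. Define
\[
S_{n,a}=\frac1{\sigma_a^2\sqrt n}\sum_{i\le N_a}(Y_i^{(a)}-\theta_a),\qquad Q_n=\operatorname{diag}\Big(\frac{N_a}{n\sigma_a^2}\Big).
\]
We use sequential local asymptotic normality (Adusumilli, 2023, equation (3.2)). It states that, for a sub-model differentiable in quadratic mean with score $\dot l$, and for each $h$,
\[
\sum_{i\le nt}\log\frac{dP_{h/\sqrt n}}{dP_0}(Y_i)=\frac h{\sqrt n}\sum_{i\le nt}\dot l(Y_i)-\frac{th^2}2E_{P_0}[\dot l^2]+o_{P_0}(1),
\]
uniformly over $t\le\bar q$. The policy's own probabilities cancel from the likelihood ratio of the observed data. Hence
\[
\log\frac{dP_{n,\mu}}{dP_{n,0}}=\mu\tr S_n-\tfrac12\mu\tr Q_n\mu+o_{P_{n,0}}(1).
\]
The laws of the full arrays of outcomes are mutually contiguous by local asymptotic normality. The observed data are a function of these arrays and of independent randomization, so $P_{n,\mu}$ and $P_{n,0}$ are mutually contiguous too.

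By Kolmogorov's maximal inequality, $(\varphi_n,S_n,Q_n)$ is tight under $P_{n,0}$. Pass to a subsequence along which it converges to $(\varphi,S,Q)$, with law $\PP_0$. Le Cam's first and third lemmas (van der Vaart, 1998, Lemma 6.4 and Theorem 6.6) show that $\E_0[L_\mu]=1$, and that the limit law under $P_{n,\mu}$ is $L_\mu\,d\PP_0$, for every $\mu$. This is a design, and Assumption \ref{a4}(ii) yields Assumptions \ref{a1} and \ref{a2}.

Since $N_a\ge n\underline q$ for active arms, the strong law gives $\hat\sigma_a^2\to\sigma_a^2$ in probability. Using $\sum_ab_a\theta_a=0$, we see that $\hat W_n$ differs by $o_{P_{n,0}}(1)$ from the statistic $W$ computed at $(S_n,Q_n)$. Contiguity and the continuous mapping theorem give the joint convergence in (i). If $\PP_0(T=c)=0$, the two power functions converge to $\beta_\varphi$ and $\beta_{\varphi_c}$, and Theorem \ref{thm:main} applies.

Under the hypotheses of (ii), every such limit satisfies the conditions of Theorem \ref{thm:adm}. Hence $\E_{n,\mu}|\varphi_n-\hat\varphi_n|\to\E_\mu|\varphi-\varphi_c|=0$ along the subsequence. Every subsequence contains one of this kind, so the whole sequence converges. \qed

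\end{document}
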